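\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LT}{\mathcal{G_{LT}}}
\newcommand{\BA}{\mathcal{G_{BA}}}
\newcommand{\binf}{\bar{\infty}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diver}{div}

\title[Green functions of critical operators]{Green functions of critical elliptic operators on Riemannian manifolds:\\ classification and behaviour at infinity}
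\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a critical second-order elliptic operator, not necessarily symmetric, on a noncompact manifold $M$, and let $\Phi$ be its ground state. Ganguly and Pinchover, following Li and Tam, constructed a Green function $G$ such that $G(\cdot,y)/\Phi$ is bounded above near infinity and has lower limit $-\infty$. They asked whether the limit is always $-\infty$.

We classify all Green functions that obey this upper bound in both variables, and we obtain a two-sided estimate for them. They are parametrized by two probability measures on Martin boundaries and a constant, and either measure can be prescribed in the Li--Tam construction. The limit is $-\infty$ for every Li--Tam Green function if and only if the Na\"im kernel tends to infinity. We also give a necessary and sufficient condition for the limit to be $-\infty$ for some Green function, which extends the Evans--Nakai theorem to nonsymmetric operators. Finally, we exhibit arbitrarily small skew-symmetric perturbations of a symmetric operator on $\R^N$ whose Martin boundaries are single points, and for which no Green function tends to $-\infty$.

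\medskip
\noindent 2020 \emph{Mathematics Subject Classification.} Primary 35J08; Secondary 31C35, 35B09, 58J05.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Throughout, $M$ is a connected, noncompact, second countable Riemannian manifold of class $C^2$ and dimension $N\ge2$, equipped with a measure $\mathrm{d}\nu=f\dd\mathrm{vol}$. We study operators
\begin{equation}\label{P}
Pu=-\diver\big(A\nabla u+u\tilde b\big)+b\cdot\nabla u+cu,
\end{equation}
where the divergence is taken with respect to $\nu$. The density $f>0$ and the symmetric positive definite matrix $A$ are locally H\"older continuous, while $b,\tilde b\in L^p_{\rm loc}$ and $c\in L^{p/2}_{\rm loc}$ for some $p>N$. Solutions are understood in the weak sense and are taken to be continuous. We write $P^\star$ for the formal adjoint in $L^2(M,\mathrm d\nu)$, and call $P$ \emph{symmetric} if $P=P^\star$.

We always assume that $P$ is \emph{critical}: the equation $Pu=0$ has a positive solution $\Phi$ in $M$, the \emph{ground state}, and every positive supersolution is a multiple of $\Phi$. Then $P^\star$ is critical too, and its ground state is denoted by $\Phi^\star$ (see \cite{Mu,Pi}). An \emph{exhaustion} is a sequence of smooth relatively compact domains $M_j\Subset M_{j+1}$ whose union is $M$. The Dirichlet Green functions $G_P^{M_j}$ of a critical operator tend to infinity, so they have to be renormalized.

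\begin{defi}\label{defG}
A \emph{Green function} of $P$ is a function $G(x,y)$, $x\ne y$, such that $PG(\cdot,y)=\delta_y$ and $P^\star G(x,\cdot)=\delta_x$ in $M$ for all $x,y$. It belongs to the \emph{Li--Tam class} $\LT$ if
\[
G(x,y)=\lim_{j\to\infty}\big(G_P^{M_j}(x,y)-a_j\Phi(x)\Phi^\star(y)\big)\qquad(x\ne y)
\]
for some exhaustion and some real numbers $a_j$. It belongs to the class $\BA$ if, for every $z\in M$, both $G(\cdot,z)/\Phi$ and $G(z,\cdot)/\Phi^\star$ are bounded above outside each neighbourhood of $z$.
\end{defi}

The construction is due to Li and Tam \cite{LT}, who treated the Laplace--Beltrami operator of a complete manifold. The main theorem of Ganguly and Pinchover \cite[Theorem~2.5]{GP} extends it to critical operators of the form \eqref{P}, under an extra hypothesis on isolated singularities \cite[(1.3)]{GP}. It gives $\emptyset\neq\LT\subset\BA$, and shows that $G(x,y)/\Phi(x)$ has lower limit $-\infty$ as $x$ tends to the point at infinity $\binf$ of $M$. Three questions are left open in \cite[Problems 2.11, 6.6 and 6.9]{GP}.
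\begin{enumerate}
\item[(I)] Does every $G\in\LT$ satisfy
\begin{equation}\label{lim}
\lim_{x\to\binf}\frac{G(x,y)}{\Phi(x)}=-\infty\,?
\end{equation}
\item[(II)] Does $G\in\LT$, or $G\in\BA$, have the following property?
\begin{equation}\label{neg}
\text{For every $j$ there is $k$ such that $G<0$ on $M_j\times(M\setminus M_k)$.}
\end{equation}
\item[(III)] Which functions belong to $\BA$?
\end{enumerate}
In \cite[Theorem~5.2]{GP}, \eqref{lim} is proved under two assumptions on a subcritical perturbation of $P$: it is quasi-symmetric, and its Martin boundary is a single point.

To ask only whether \emph{some} Green function satisfies \eqref{lim} is to ask for an Evans potential. Such potentials exist on parabolic Riemann surfaces by a theorem of Nakai \cite{Na}, which builds on Evans \cite{Ev}. Their existence for quasi-symmetric operators follows from Ancona \cite{An}. Hansen and Netuka \cite{HN} proved it for harmonic spaces with symmetric Green functions, and Nachmias and Peres \cite{NP} for recurrent networks. Counterexamples without symmetry are given in \cite{An} and, on a ladder graph, in \cite{HN}. We know of no earlier necessary and sufficient condition.

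In this paper we settle (I)--(III), with no symmetry assumption and without the extra hypothesis of \cite{GP}. We classify $\BA$ and replace the upper bound of \cite{GP} by a two-sided estimate. The answers to (I) and (II) are negative in general, and we determine exactly when they are positive. We also characterize the operators that have an Evans potential, and we show that quasi-symmetry cannot be removed from \cite[Theorem~5.2]{GP}. No result of \cite{GP} is used in the proofs.

Several ingredients have precedents. The classification is the elliptic counterpart of the boundary theory of recurrent Markov chains of Kemeny and Snell \cite{KS} and Orey \cite{Or}. For (symmetric) networks with bounded edge resistances, Nachmias and Peres \cite[\S2.2]{NPs} showed that every potential is produced by some exhaustion. Our Theorem~\ref{thmLT} is a two-variable, nonsymmetric statement of this kind. The pairing $E$ below is the classical mutual energy, and its use to compute lower limits goes back to Na\"im \cite{Nm}. The minimax step in Section~\ref{s5} is taken from \cite{NP}.

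The results are stated in Section~\ref{s2}. Sections~\ref{s3} and~\ref{s4} contain the classification and the description of the Li--Tam class, and Section~\ref{s5} treats the behaviour at infinity. The nonsymmetric counterexample is analysed in Section~\ref{s6}. Section~\ref{s7} gives further examples and the question that remains open.

We write $v\asymp w$ if $v/w$ lies between two positive constants. For a kernel $k$ we put $k^\star(x,y)=k(y,x)$ and $k\mu=\int k(\cdot,y)\dd\mu(y)$, and a function $\phi$ is identified with the measure $\phi\,\nu$. A sequence of compactly supported measures is \emph{escaping} if the supports eventually avoid every compact set. Convergence of functions is locally uniform unless stated otherwise.

\section{Statement of the main results}\label{s2}

Fix a continuous function $W\ge0$, $W\ne0$, with compact support $S$, and a smooth relatively compact domain $B\supset S$. Scale the ground states so that $\int W\Phi\Phi^\star\dd\nu=1$, keeping $\Phi=\Phi^\star$ in the symmetric case. The operator $P+W$ is subcritical. Let $g$ be its positive minimal Green function, and set
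\begin{align*}
\K&=\Big\{u>0:\ (P+W)u=0\text{ in }M,\ \int W\Phi^\star u\dd\nu=1\Big\},\\
\K^\star&=\Big\{u^\star>0:\ (P^\star+W)u^\star=0\text{ in }M,\ \int W\Phi u^\star\dd\nu=1\Big\}.
\end{align*}
By Martin's theorem (see \cite{Mu}), $\K$ is in bijection with the probability measures on the minimal Martin boundary of $P+W$. It is a singleton exactly when the Martin boundary is. The same holds for $\K^\star$ and $P^\star+W$. Our first result answers (III).

\begin{thm}\label{thmBA}
For every $G\in\BA$ there is a unique pair $(u,u^\star)\in\K\times\K^\star$, called the \emph{profile} of $G$, such that for some constant $C$
\begin{equation}\label{twosided}
\big|G(x,y)-g(x,y)+u(x)\Phi^\star(y)+\Phi(x)u^\star(y)\big|\le C\,\Phi(x)\Phi^\star(y)
\end{equation}
for all $x\ne y$ with $(x,y)\notin B\times B$. Every pair in $\K\times\K^\star$ is the profile of some $G\in\BA$, which is unique up to adding a multiple of $\Phi(x)\Phi^\star(y)$.
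\end{thm}

For fixed $y$, the ratio $g(\cdot,y)/\Phi$ is bounded near $\binf$. Thus \eqref{lim} holds for one $y$, and then for all $y$, if and only if $u/\Phi\to\infty$.

\begin{thm}\label{thmLT}
We have $\emptyset\ne\LT\subset\BA$, and the following hold.
\begin{enumerate}
\item Every $u\in\K$ is the first component of the profile of some $G\in\LT$. Every $u^\star\in\K^\star$ is the second component of such a profile.
\item If $P$ is symmetric, then $\LT$ is exactly the set of symmetric elements of $\BA$.
\item There is a single exhaustion whose subsequences produce all of $\LT$.
\end{enumerate}
\end{thm}

\begin{cor}\label{coruniq}
The Li--Tam Green function is unique up to a multiple of $\Phi(x)\Phi^\star(y)$ if and only if the Martin boundaries of $P+W$ and $P^\star+W$ are both singletons. If at least one of them is a singleton, then $\LT=\BA$.
\end{cor}

\begin{rem}
Uniqueness is asserted for every critical operator in \cite[Theorem~2.8, $(4)\Rightarrow(2)$, and Corollary~2.10]{GP}. That assertion needs the hypothesis of Corollary~\ref{coruniq}, and by Theorem~\ref{thmLT}(3) fixing the exhaustion does not restore it. Example~\ref{exHardy} shows the failure by direct computation.
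\end{rem}

To describe the behaviour at infinity, define the \emph{mutual energy} of $u\in\K$ and $u^\star\in\K^\star$ by
\[
E(u,u^\star)=\sup\Big\{\int u^\star\dd\mu:\ \mu\ge0\text{ has compact support},\ g\mu\le u\Big\}.
\]
Fix $x_0\in M$. The \emph{Na\"im kernel} is
\[
\theta(x,y)=\frac{g(x,y)}{g(x,x_0)g(x_0,y)},
\]
and $P+W$ is \emph{quasi-symmetric} if $\theta(x,y)\asymp\theta(y,x)$.

\begin{thm}\label{thmInf}
\begin{enumerate}
\item For every $u\in\K$,
\begin{equation}\label{dual}
\liminf_{x\to\binf}\frac{u(x)}{\Phi(x)}=\min_{u^\star\in\K^\star}E(u,u^\star).
\end{equation}
\item The following are equivalent:
\begin{enumerate}
\item every $G\in\LT$ satisfies \eqref{lim};
\item every Li--Tam Green function of $P^\star$ satisfies the analogue of \eqref{lim};
\item $E\equiv\infty$ on $\K\times\K^\star$;
\item $\theta(x,y)\to\infty$ as $x\to\binf$ and $y\to\binf$.
\end{enumerate}
\item The following are equivalent:
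\begin{enumerate}
\item some Green function of $P$ satisfies \eqref{lim} for some $y$;
\item some $G\in\LT$ satisfies \eqref{lim} for all $y$;
\item for every $u^\star\in\K^\star$ there is $u\in\K$ with $E(u,u^\star)=\infty$;
\item for every $u^\star\in\K^\star$ there is $u\in\K$ such that $u^\star/\Phi^\star$ is bounded on each set on which $u/\Phi$ is bounded.
\end{enumerate}
\item If the conditions in {\rm(3)} hold for both $P$ and $P^\star$, then one $G\in\LT$ satisfies \eqref{lim} and its analogue in the second variable. This is the case whenever $P+W$ is quasi-symmetric.
\end{enumerate}
\end{thm}

In the symmetric case, (3d) holds with $u=u^\star$, so (3) contains the Evans--Nakai theorem. Question (II) is answered by Proposition~\ref{propneg}.

Our last theorem shows that the Evans--Nakai theorem is unstable under skew-symmetric perturbations. Write $x=(z,x')\in\R\times\R^{N-1}$, and put
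\[
r=\sqrt{1+|x|^2},\qquad q=\sqrt{1+|x'|^2},\qquad J\xi=(\nabla z\cdot\xi)\nabla q-(\nabla q\cdot\xi)\nabla z.
\]
The matrix $J$ is skew-symmetric and has norm less than $1$. On $\R^N$ with $\mathrm d\nu=e^{-r}\dd x$, consider
\begin{equation}\label{Peps}
P_\ve u=-e^{r}\,\nabla\cdot\big(e^{-r}(I+\ve J)\nabla u\big).
\end{equation}
This is $-\Delta$ plus a bounded real analytic drift. It has the form \eqref{P} with $A=I$, $\tilde b=0$, $c=0$ and $|b|\le C\ve$, and $P_0$ is symmetric.

\begin{thm}\label{thmEx}
Let $N\ge2$ and $0<\ve\le1/(4N)$. Then $P_\ve$ is critical with $\Phi=\Phi^\star=1$, and the Martin boundaries of $P_\ve+W$ and $P_\ve^\star+W$ are singletons. The Li--Tam Green function $G$, which is unique up to a constant, stays bounded as $x\to\infty$ in the cone $\{|x'|\le-\ve z\}$, for each fixed $y$. No Green function of $P_\ve$ satisfies \eqref{lim}.
\end{thm}

\section{Proof of Theorem~\ref{thmBA}}\label{s3}

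We use the following standard facts \cite{St,HH,Mu}. Solutions obey the Harnack inequality and local H\"older estimates. The Dirichlet problem with continuous data is solvable in smooth relatively compact open sets. The Dirichlet Green function is continuous off the diagonal, vanishes on the boundary and tends to $+\infty$ at its pole, so isolated singularities of bounded solutions are removable. Its transpose is the Green function of the adjoint. Nonnegative supersolutions admit the Riesz decomposition.

As in \cite{GP}, we pass to the operator $Lv=\Phi^\star P(\Phi v)$. This divides Green functions by $\Phi(x)\Phi^\star(y)$, and replaces $W$, $u$, $u^\star$, $\mu$ by $W\Phi\Phi^\star$, $u/\Phi$, $u^\star/\Phi^\star$, $\Phi^\star\mu$. It leaves $E$ unchanged and multiplies $\theta$ by a constant. Hence, in Sections~\ref{s3}--\ref{s5}, we work with $L$ and assume that
\[
L1=L^\star1=0,\qquad \Phi=\Phi^\star=1,\qquad\int W\dd\nu=1.
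\]
We call $[v]=\int Wv\dd\nu$ the \emph{mean} of $v$. Each statement about $L$ has a counterpart for $L^\star$, whose objects are marked by a star. Criticality gives three principles.

\begin{enumerate}
\item[(L1)] A supersolution of $L$ in $M$ that is bounded below is constant.
\item[(L2)] Let $K\ne\emptyset$ be compact. If $v$ is continuous and bounded below on $M\setminus\operatorname{int}K$, and is a supersolution of $L$ in $M\setminus K$, then $v\ge\min_{\partial K}v$ there.
\item[(L3)] A solution of $(L+W)v=0$ in $M$ that is bounded below is nonnegative. In particular, bounded solutions vanish.
\end{enumerate}
The first restates criticality. For (L2), take $m<\min_{\partial K}v$ and apply (L1) to $\min(v,m)$, extended by $m$ over $K$. The same proof allows $v$ to have positive poles. For (L3), note that $\min(v,0)$ is a nonpositive supersolution of $L+W$, hence a supersolution of $L$. It is therefore constant, and the constant must be $0$.

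Since $g$ is a limit of Dirichlet Green functions, the maximum principle shows that $g\mu$ is bounded outside each neighbourhood of $\supp\mu$, for every finite measure $\mu$ with compact support. Hence $1-gW$ is a bounded solution of $L+W$, and so $gW=1$. Likewise $g^\star W=1$, that is,
\begin{equation}\label{mean1}
[g(\cdot,y)]=1\qquad\text{for all }y\in M.
\end{equation}
By the Harnack inequality, $\K$ is compact. Moreover, if $(\mu_n)$ is an escaping sequence of probability measures, then a subsequence of $(g\mu_n)$ converges to an element of $\K$.

For a smooth relatively compact domain $D\Supset B$, let $G_D$ be the Dirichlet Green function of $L$, and define
\[
t_D=[G_DW]=[G_D^\star W],\qquad h_D=t_D-G_DW,\qquad h_D^\star=t_D-G_D^\star W.
\]
Define $\Gamma_D$ by
\begin{equation}\label{decomp}
G_D(x,y)=\Gamma_D(x,y)-h_D(x)-h_D^\star(y)+t_D.
\end{equation}
Then $Lh_D=-W$, $[h_D]=0$, and
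\begin{equation}\label{GammaD}
L\Gamma_D(\cdot,y)=\delta_y-W,\qquad[\Gamma_D(\cdot,y)]=0,\qquad\Gamma_D(\cdot,y)=h_D^\star(y)\ \text{ on }\partial D.
\end{equation}
Finally, let
\[
\Hh=\{h:\ Lh=-W\text{ in }M,\ \inf h>-\infty,\ [h]=0\}.
\]
The next lemma shows that, along an exhaustion, only $h_D$ and $h_D^\star$ can have several limit points.

\begin{lem}\label{lemGamma}
\begin{enumerate}
\item The set $\Hh$ is compact. For every exhaustion, a subsequence of $(h_{M_j})$ converges to an element of $\Hh$.
\item For every exhaustion, $\Gamma_{M_j}$ converges off the diagonal to one and the same continuous kernel $\Gamma$. The function $\Gamma(\cdot,y)$ is the unique solution of $Lv=\delta_y-W$ in $M$ that has mean zero and is bounded away from $y$. The analogous statement holds for $\Gamma(x,\cdot)$ and $L^\star$.
\item For $v\in C(S)$, the function $Zv=\Gamma(Wv)$ satisfies
\[
LZv=Wv-[v]W,\qquad[Zv]=0,\qquad\sup_M|Zv|\le C\max_S|v|.
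\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $h\in\Hh$ or $h=h_D$, and put $m=\inf h$. The infimum is attained on $S$. This follows from (L2) in the first case, and from the maximum principle for $G_DW$ in the second. Thus $h-m+G_BW$ is a nonnegative solution in $B$. Its minimum over $S$ is at most $\max G_BW$, and its mean is at least $-m$. The Harnack inequality gives $m\ge-C_0$, with $C_0$ independent of $h$.

Now let $U\Supset B$ be a smooth relatively compact domain in which $h$ is defined. Then $h+C_0+G_UW$ is a nonnegative solution in $U$ whose mean does not depend on $h$. This gives locally uniform bounds, and (1) follows.

(2) Let $K$ be compact, and choose smooth relatively compact domains $U\Subset U'$ with $K\cup\overline B\subset U$. Let $D\Supset U'$ and $y\in K$. The constants below depend on neither $D$ nor $y$. Put
\[
m=\max_{\partial U}|\Gamma_D(\cdot,y)|,\qquad v=\Gamma_D(\cdot,y)-\Gamma_{U'}(\cdot,y).
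\]
By \eqref{GammaD}, the bounds in (1) for $L^\star$, and the maximum principle, we have $|\Gamma_D(\cdot,y)|\le m+C$ in $D\setminus U$. The function $v$ is a solution in $U'$ with mean zero. It satisfies $|v|\le m':=m+C'$ on $\partial U'$, and hence in $U'$. Both functions $m'\pm v$ are nonnegative solutions with mean $m'$. By the Harnack inequality they are at least $\kappa m'$ on $\overline U$, for some $\kappa\in(0,1)$. So $|v|\le(1-\kappa)m'$ on $\overline U$, and therefore
\[
m\le(1-\kappa)(m+C')+C''.
\]
This bounds $m$. We conclude that, uniformly in $D$,
\begin{equation}\label{unif}
|\Gamma_D|\le C\ \text{ on }(D\setminus U)\times K,\qquad|\Gamma_D-\Gamma_{U'}|\le C\ \text{ on }U'\times K.
\end{equation}
Thus $\Gamma_{M_j}(\cdot,y)$ has limit points, and each of them has the properties stated in (2). By (L1), only one function has these properties. The same argument applies to $L^\star$, whose kernels are $\Gamma_D^\star$. Joint continuity follows from \eqref{unif} and the H\"older estimates in each variable.

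(3) The two identities hold with $\Gamma_D$ in place of $\Gamma$. Let $D$ increase to $M$ and use \eqref{unif} with $K=S$, which also gives the bound.
\end{proof}

\begin{lem}\label{lemLambda}
The map $\Lambda v=v-1+Zv$ is an affine homeomorphism of $\K$ onto $\Hh$, and $\Lambda u-u$ is bounded for $u\in\K$. Moreover, $\Lambda g(\cdot,y)=\Gamma(\cdot,y)$ for $y\notin S$, and $\Gamma-g$ is bounded outside $B\times B$.
\end{lem}

\begin{proof}
If $u\in\K$, then $L\Lambda u=-Wu+Wu-W=-W$ and $[\Lambda u]=0$. The difference $\Lambda u-u$ is bounded, so $\Lambda u\in\Hh$. The map $\Lambda$ is continuous, and it is injective by (L3).

Given $h\in\Hh$, let $u=h+1-g(Wh)$. This function solves $(L+W)u=0$, differs from $h$ by a bounded function, and has mean $1$ by \eqref{mean1}. So $u\in\K$ by (L3), and $\Lambda u=h$ by (L1).

For $y\notin S$, the function $\Lambda g(\cdot,y)$ has the properties that characterize $\Gamma(\cdot,y)$. If $y\notin B$, then $\max_Sg(\cdot,y)\le C$ by \eqref{mean1} and the Harnack inequality. Hence $|\Gamma-g|\le C$ on $M\times(M\setminus B)$. The same argument for $L^\star$ covers $(M\setminus B)\times M$.
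\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBA}]
We claim that $\BA$ consists exactly of the functions
\begin{equation}\label{rep}
G(x,y)=\Gamma(x,y)-h(x)-h^\star(y)+c,\qquad h\in\Hh,\quad h^\star\in\Hh^\star,\quad c\in\R.
\end{equation}
These functions belong to $\BA$ by Lemma~\ref{lemGamma}.

Conversely, let $G\in\BA$ and $F=\Gamma-G$. For each $y$, the function $F(\cdot,y)$ extends over $y$ to a solution of $Lv=-W$ that is bounded below. So, for $x\neq y$,
\[
F(x,y)=h_y(x)+k(y)\qquad\text{with }h_y\in\Hh,\ k(y)\in\R.
\]
Fix $x_1,x_2$. The function $F(x_1,\cdot)-F(x_2,\cdot)$ extends to a solution of $L^\star v=0$ in $M$. For $y\ne x_1,x_2$ it equals $h_y(x_1)-h_y(x_2)$, which is bounded in $y$ because $\Hh$ is compact. By (L1) it is constant. It follows that $h_y-h_{y'}$ is constant for all $y,y'$. Its mean is zero, so $h_y=h$ does not depend on $y$. For every $x$ we now have $k=F(x,\cdot)-h(x)$ on $M\setminus\{x\}$. Hence $L^\star k=-W$ and $k$ is bounded below, that is, $k=h^\star-c$ with $h^\star\in\Hh^\star$. This proves the claim.

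Write $h=\Lambda u$ and $h^\star=\Lambda^\star u^\star$ in \eqref{rep}. Then Lemma~\ref{lemLambda} gives \eqref{twosided}. Finally, \eqref{twosided} determines $u$ and $u^\star$ up to bounded functions, and hence uniquely by (L3).
\end{proof}

\section{Proof of Theorem~\ref{thmLT}}\label{s4}

Let $\T\subset\Hh\times\Hh^\star$ be the set of limits of $(h_{M_j},h^\star_{M_j})$, taken over all exhaustions along which this pair converges. By \eqref{decomp} and Lemma~\ref{lemGamma}, $\T\neq\emptyset$ and
\begin{equation}\label{LTrep}
\LT=\{\Gamma(x,y)-h(x)-h^\star(y)+c:\ (h,h^\star)\in\T,\ c\in\R\}.
\end{equation}
A pair $(h,h^\star)\in\Hh\times\Hh^\star$ lies in $\T$ if and only if, for every compact $K$ and every $\ve>0$, there is a smooth relatively compact domain $D\supset K\cup\overline B$ with
\begin{equation}\label{crit}
|h_D-h|+|h_D^\star-h^\star|<\ve\quad\text{on }K.
\end{equation}
To produce such domains, we remove small holes of suitable sizes from a very large domain.

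\begin{lem}\label{lemholes}
Let $\mu=\sum_ip_i\delta_{y_i}$ be a probability measure with finite support $Y=\{y_i\}\subset M\setminus\overline B$. There are smooth relatively compact domains $D_n$, which eventually contain each compact subset of $M\setminus Y$, such that
\[
h_{D_n}\to\Gamma\mu\quad\text{and}\quad h^\star_{D_n}\to\Gamma^\star\mu\qquad\text{in }M\setminus Y.
\]
\end{lem}

\begin{proof}
\textbf{Step 1: the domains.} The function $v=\Gamma\mu$ tends to $+\infty$ at $Y$ and is bounded outside each neighbourhood of $Y$. Fix small balls $U_i\ni y_i$ whose closures are disjoint from each other and from $\overline B$, and fix an exhaustion $(M_n)$. For large $n$, choose a compact set $F_n$ with smooth boundary such that
\[
\{v\ge n+1\}\subset\operatorname{int}F_n,\qquad F_n\subset\{v>n\}\subset\textstyle\bigcup_iU_i.
\]
These sets shrink to $Y$, and $n\le v\le n+1$ on $\partial F_n$.

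For a smooth relatively compact domain $\Omega\Supset M_n\cup\bigcup_iU_i$, let $\omega$ be the solution of $L\omega=0$ in $\Omega\setminus F_n$ that equals $0$ on $\partial F_n$ and $1$ on $\partial\Omega$. As $\Omega$ increases to $M$, these solutions decrease to $0$, by (L2). By Dini's theorem we may choose $\Omega=\Omega_n$ so that $\omega=\omega_n\le1/n$ on $M_n\setminus F_n$. Let $D_n$ be the component of $\Omega_n\setminus F_n$ that contains $B$. Since $N\ge2$, the set $M\setminus Y$ is connected. So $D_n$ eventually contains each of its compact subsets.

\textbf{Step 2: convergence of $h_{D_n}$.} The function $v-h_{D_n}+t_{D_n}-n$ is a solution in $D_n$ with boundary values $v-n$. Hence
\[
|v-h_{D_n}+t_{D_n}-n|\le1+(n+C)\omega_n\le3\qquad\text{in }D_n\cap M_n
\]
for large $n$. Taking means gives
\begin{equation}\label{tn}
|t_{D_n}-n|\le3.
\end{equation}
Thus every limit point of $v-h_{D_n}$ is a bounded solution in $M\setminus Y$ with mean zero. Its singularities are removable, so it vanishes by (L1).

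\textbf{Step 3: convergence of $h^\star_{D_n}$.} Let $\sigma_n$ be the probability measure on $\partial D_n$ such that $[\phi]=\int\phi\dd\sigma_n$ for all solutions $\phi\in C(\overline{D_n})$ of $L\phi=0$. For $y\in D_n$, take $\phi=\Gamma(\cdot,y)-\Gamma_{D_n}(\cdot,y)$. By \eqref{GammaD}, this gives
\[
h^\star_{D_n}(y)=\int\Gamma(x,y)\dd\sigma_n(x).
\]
Next take $\phi=\Gamma(\cdot,y_i)-h_{D_n}$. This gives $\int\Gamma(x,y_i)\dd\sigma_n(x)=t_{D_n}$. The integrand is $n/p_i+O(1)$ on $\partial D_n\cap U_i$, and is $O(1)$ on the rest of $\partial D_n$. So \eqref{tn} yields $\sigma_n(U_i)\to p_i$. Since $\sum p_i=1$ and $F_n$ shrinks to $Y$, the measures $\sigma_n$ converge weakly to $\mu$. By \eqref{unif} and the continuity of $\Gamma$, we obtain $h^\star_{D_n}\to\Gamma^\star\mu$.
\end{proof}

\begin{lem}\label{lemdiag}
Let $(\mu_n)$ be an escaping sequence of probability measures with $g\mu_n\to u$ and $g^\star\mu_n\to u^\star$. Then $(u,u^\star)$ is the profile of a Li--Tam Green function.
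\end{lem}

\begin{proof}
By Lemma~\ref{lemLambda}, $\Gamma\mu_n\to\Lambda u$ and $\Gamma^\star\mu_n\to\Lambda^\star u^\star$. Given $K$ and $\ve$, take $n$ large. Replace $\mu_n$ by a probability measure on finitely many points of $\supp\mu_n$ whose two potentials are uniformly close on $K$ to those of $\mu_n$. Lemma~\ref{lemholes} then gives \eqref{crit} for the pair $(\Lambda u,\Lambda^\star u^\star)$.
\end{proof}

We shall use the classical \emph{sweeping measures} of $u\in\K$. Fix an exhaustion with $B\Subset M_1$. Let $u_j$ be equal to $u$ on $\overline{M_j}$, and outside $\overline{M_j}$ to the minimal nonnegative solution with boundary values $u$. This is a bounded supersolution of $L+W$, and $u_j\le u$. Its Riesz measure $\mu_j$ is carried by $\partial M_j$, and $u_j=g\mu_j$ by (L3). Using \eqref{mean1} to compute the mass, we get
\begin{equation}\label{sweep}
g\mu_j\le u\ \text{ in }M,\qquad g\mu_j=u\ \text{ in }M_j,\qquad\mu_j(M)=1.
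\end{equation}
The sweeping measures of $u^\star\in\K^\star$ are denoted by $\mu_j^\star$.

\begin{proof}[Proof of Theorem~\ref{thmLT}]
By \eqref{LTrep} and \eqref{rep}, we have $\emptyset\ne\LT\subset\BA$.

(1) By \eqref{sweep}, $g\mu_j\to u$. Along a subsequence, $g^\star\mu_j$ converges too, and Lemma~\ref{lemdiag} applies. For $u^\star$, use $\mu_j^\star$.

(2) If $P$ is symmetric, so is every $G_D$, and hence every $G\in\LT$. A symmetric element of $\BA$ has a profile of the form $(u,u)$. Since $g^\star=g$, the proof of (1) realizes this profile.

(3) The set $\T$ is separable and metrizable. Choose a dense sequence in it in which every term is repeated infinitely often. Construct an exhaustion inductively, using \eqref{crit} for the $j$th term, with $\ve=1/j$ and with $K$ containing $\overline{M_{j-1}}$ and the $j$th set of a fixed exhaustion. Then every point of $\T$ is a limit point of $(h_{M_j},h^\star_{M_j})$.
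\end{proof}

Corollary~\ref{coruniq} follows at once from Theorem~\ref{thmBA} and Theorem~\ref{thmLT}(1).

\section{Behaviour at infinity of Green functions}\label{s5}

We begin with the properties of the mutual energy.

\begin{lem}\label{lemE}
Let $u\in\K$ and $u^\star\in\K^\star$ have sweeping measures $\mu_j$ and $\mu_j^\star$.
\begin{enumerate}
\item If $(\sigma_n)$ is escaping and $g^\star\sigma_n\to u^\star$, then $E(u,u^\star)\le\liminf\int u\dd\sigma_n$.
\item $E(u,u^\star)=\lim\int u\dd\mu_j^\star=\lim\int u^\star\dd\mu_j$. In particular, $L$ and $L^\star$ have the same mutual energy.
\item For every $T>0$, we have $\mu_j^\star(\{u^\star\le T\})\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\mu$ has compact support and $g\mu\le u$, then by Fubini's theorem
\[
\int u^\star\dd\mu=\lim\int g^\star\sigma_n\dd\mu=\lim\int g\mu\dd\sigma_n\le\liminf\int u\dd\sigma_n.
\]

(2) Let $E^\star=\sup\{\int u\dd\sigma:g^\star\sigma\le u^\star\}$ be the mutual energy for $L^\star$. By (1) and \eqref{sweep},
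\[
E\le\liminf\int u\dd\mu_j^\star\le\limsup\int u\dd\mu_j^\star\le E^\star.
\]
Exchanging the roles of $L$ and $L^\star$ gives the reverse chain of inequalities.

(3) Let $\sigma_j$ be the restriction of $\mu_j^\star$ to $\{u^\star\le T\}$. Then $g^\star\sigma_j\le u^\star\le T+1$ on a compact neighbourhood of $\supp\sigma_j$. Outside this neighbourhood, $g^\star\sigma_j$ is a bounded subsolution of $L^\star$. So $g^\star\sigma_j\le T+1$ in $M$, by (L2). Every limit point of $g^\star\sigma_j$ is thus a bounded solution of $L^\star+W$, and vanishes by (L3). Hence $\sigma_j(M)=[g^\star\sigma_j]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmInf}]
(1) Let $\ell=\liminf_{x\to\binf}u(x)$. The $\mu_j^\star$ are escaping probability measures, so $E(u,u^\star)\ge\ell$ for every $u^\star$, by Lemma~\ref{lemE}(2). Now choose $x_n\to\binf$ such that $u(x_n)\to\ell$ and $g(x_n,\cdot)$ converges to some $u^\star\in\K^\star$. Lemma~\ref{lemE}(1) with $\sigma_n=\delta_{x_n}$ gives $E(u,u^\star)\le\ell$.

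\medskip
(2) By Theorem~\ref{thmLT}(1), condition (a) means that every $u\in\K$ tends to infinity. By \eqref{dual}, this is equivalent to (c). By Lemma~\ref{lemE}(2), the same argument shows that (b) is equivalent to (c).

By (L2), $g(\cdot,x_0)\asymp1$ and $g(x_0,\cdot)\asymp1$ near $\binf$. So $\theta\asymp g$ when both variables are near $\binf$. It therefore suffices to prove that
\begin{equation}\label{ginf}
\liminf_{x,y\to\binf}g(x,y)=\inf_{\K\times\K^\star}E.
\end{equation}
Suppose that $g(x,y)\ge T$ for all $x,y$ outside a compact set. Then \eqref{sweep} shows that $u\ge T$ outside that set, for every $u\in\K$. Hence $E\ge T$ by \eqref{dual}.

For the opposite inequality, let $x_n,y_n\to\binf$. Passing to a subsequence, assume that $g(\cdot,y_n)\to u$ and $g(x_n,\cdot)\to u^\star$. Fix $j$ and $0<\lambda<1$. For large $n$, we have $g(\cdot,y_n)\ge\lambda u\ge\lambda g\mu_j$ on $\overline{M_{j+1}}$. By (L2), the inequality $g(\cdot,y_n)\ge\lambda g\mu_j$ then holds in all of $M$. Consequently,
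\[
\liminf g(x_n,y_n)\ge\lambda\lim g\mu_j(x_n)=\lambda\int u^\star\dd\mu_j.
\]
Letting $\lambda\to1$ and $j\to\infty$ gives $\liminf g(x_n,y_n)\ge E(u,u^\star)$. This proves \eqref{ginf}.

\medskip
(3) Clearly (b) implies (a). Suppose that $G$ satisfies (a). Then $\Gamma(\cdot,y)-G(\cdot,y)$ solves $Lv=-W$ in $M$ and tends to $+\infty$. By Lemma~\ref{lemLambda}, some $u\in\K$ tends to infinity, and this $u$ gives (d) for every $u^\star$.

If $u$ and $u^\star$ are as in (d), then each set $\{u\le T\}$ lies in some set $\{u^\star\le T'\}$. Lemma~\ref{lemE}(3) gives $\mu_j^\star(\{u\le T\})\to0$ for every $T$. So $E(u,u^\star)=\lim\int u\dd\mu_j^\star=\infty$, and (c) holds.

Now assume (c), and fix $T>0$. For each $u^\star$, there are $u\in\K$ and a compactly supported $\mu\ge0$ with $g\mu\le u$ and $\int u^\star\dd\mu>T$. The last inequality is an open condition on $u^\star$. By compactness of $\K^\star$, there are finitely many such pairs $(u^i,\mu^i)$, $1\le i\le n$, with
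\[
\max_i\int u^\star\dd\mu^i>T\qquad\text{for all }u^\star\in\K^\star.
\]
The vectors $(\int u^\star\dd\mu^i)_{i=1}^n$, $u^\star\in\K^\star$, thus form a compact convex set disjoint from $(-\infty,T]^n$. Separating the two sets by a hyperplane, we find a probability vector $(p_i)$ such that $\sum p_i\int u^\star\dd\mu^i>T$ for all $u^\star$. So $u_T=\sum p_iu^i$ satisfies $E(u_T,\cdot)>T$, and $\liminf u_T>T$ by \eqref{dual}. The function $\sum_{n\ge1}2^{-n}u_{4^n}$ belongs to $\K$ and tends to infinity. Theorem~\ref{thmLT}(1) now gives (b).

\medskip
(4) Let $u\in\K$ and $u^\star\in\K^\star$ both tend to infinity. Apply Lemma~\ref{lemdiag} to a subsequence of $\frac12(\mu_j+\mu_j^\star)$. The components of the resulting profile are at least $u/2$ and $u^\star/2$, so both tend to infinity.

If $P+W$ is quasi-symmetric, then $g(x,y)\asymp g(y,x)$ for $x,y$ outside a compact set. Given $u^\star$, any limit point $u$ of $g\mu_j^\star$ satisfies $u\asymp u^\star$ outside that set. So (3d) holds for $P$, and in the same way for $P^\star$.
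\end{proof}

We turn to (II). Property \eqref{neg} depends on the additive constant, so we allow that constant to be adjusted.

\begin{prop}\label{propneg}
Let $G\in\BA$ have profile $(u,u^\star)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $G(x,y)-C\Phi(x)\Phi^\star(y)$ satisfies \eqref{neg} for some $C\in\R$;
\item[(b)] $g(\cdot,y_n)/\Phi^\star(y_n)\to u$ for every sequence $y_n\to\binf$ along which $u^\star/\Phi^\star$ is bounded.
\end{enumerate}
If $P$ and $G$ are symmetric, these conditions are equivalent to \eqref{lim}.
\end{prop}

\begin{proof}
Write $G$ as in \eqref{rep}. Assume (a), let $y_n$ be as in (b), and let $u_1$ be a limit point of $g(\cdot,y_n)$. Letting $n\to\infty$ in $G(x,y_n)<C$ shows that $\Lambda u_1-h$ is bounded above in $M$. It is a solution with mean zero, so it vanishes, and $u_1=u$.

Assume (b), and take $C>c-\inf h^\star$. If \eqref{neg} fails for $G-C$, then $G(x_n,y_n)\ge C$ for some $x_n$ in a compact set and some $y_n\to\binf$. Since $\Gamma(x_n,y_n)-h(x_n)$ is bounded, so is $h^\star(y_n)$. By (b) and Lemma~\ref{lemLambda}, $\Gamma(x_n,y_n)-h(x_n)\to0$. Thus $\limsup h^\star(y_n)\le c-C<\inf h^\star$, a contradiction.

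In the symmetric case $u=u^\star$, and $E(u,u)=\infty$ by parts (2) and (3) of Lemma~\ref{lemE}. By part (1) of that lemma, $u(y_n)\to\infty$ whenever $y_n\to\binf$ and $g(\cdot,y_n)\to u$. So (b) holds exactly when $u$ is bounded along no sequence tending to $\binf$.
\end{proof}

\section{Proof of Theorem~\ref{thmEx}}\label{s6}

Let $\A_\pm=-P_{\pm\ve}$. These two operators are adjoint to each other, and they are interchanged by the reflection $z\mapsto-z$. Define $\vt\in(0,\pi)$ by $z=r\cos\vt$ and $q=r\sin\vt$. It is a smooth function on $\R^N$. Put
\[
\gamma=|\nabla q|^2=1-q^{-2},\qquad\chi=\Delta q=(N-2)q^{-1}+q^{-3},
\]
so that $q^{-3}\le\chi\le(N-1)/q$.

The proof rests on the following picture. The drift of $\A_-$ pushes towards the positive $z$-axis, and this forces every $u\in\K$ to be of size $e^r$ along that axis. The drift of $\A_+$ pushes towards the negative $z$-axis, where a barrier keeps $u$ bounded.

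\medskip
\textbf{Step 1: computations.} For a function $v$ of $(z,q)$, expanding \eqref{Peps} gives
\[
\A_\pm v=\Delta v-\nabla r\cdot\nabla v\pm\ve\Big(\chi v_z+\frac\gamma r\,v_\vt\Big),\qquad\Delta v=v_{zz}+\gamma v_{qq}+\chi v_q,
\]
where $v_\vt=zv_q-qv_z$. We also have
\[
|\nabla r|^2=1-r^{-2},\qquad|\nabla\vt|^2=\gamma r^{-2}+r^{-4}\le r^{-2},\qquad\nabla r\cdot\nabla\vt=O(r^{-2}).
\]
It follows that
\begin{equation}\label{Ar}
\A_\pm r=-1\pm\ve\chi\cos\vt+O(r^{-1}),\qquad\A_\pm\vt=\frac{\chi\cos\vt\pm\ve\gamma}{r}+O(r^{-2}).
\end{equation}
For $\vp\in C^2[0,\pi]$, set $Q[\vp]=\vp^2-\vp+\vp'^2+\ve\vp'$. Then \eqref{Ar} yields
\begin{equation}\label{Aexp}
\begin{split}
e^{-r\vp(\vt)}\A_+e^{r\vp(\vt)}&=Q[\vp]-q^{-2}\vp'(\vp'+\ve)+\chi\cos\vt\,(\ve\vp+\vp')+O(r^{-1})\\
&=Q[\vp]+O(q^{-1}).
\end{split}
\end{equation}
Let
\[
\Sigma=\{r\le r_0\}\cup\{z\ge0,\ q\le q_0\}.
\]
Here $q_0$, and then $r_0$, are chosen so large that $S\subset\{r<r_0\}$ and the finitely many estimates below hold. Since $\ve\chi\le1/4$, we get from \eqref{Ar} that
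\begin{equation}\label{drift}
-\tfrac32\le\A_\pm r\le-\tfrac12\ \text{ for }r\ge r_0,\qquad\A_-\vt\le-\frac{3a}r\ \text{ outside }\Sigma,
\end{equation}
for some $a\in(0,1]$. For the second estimate, note that $\chi\cos\vt-\ve\gamma\le-\ve/2$ when $q\ge q_0$. When $q\le q_0$, $z<0$ and $r\geq2q_0$, the same quantity is at most $-q_0^{-3}/2$.

Let $v$ be a positive supersolution of $P_{\pm\ve}$ in $\R^N$. The maximum principle for $v+\tau r$, with $\tau\downarrow0$, shows that $v$ attains its infimum in $\{r\le r_0\}$. So $v$ is constant. Hence $P_\ve$ is critical, with $\Phi=\Phi^\star=1$. We scale $\nu$ by a constant so that $\int W\dd\nu=1$.

\medskip
\textbf{Step 2: an upper bound.} Let $u\in\K$ and $\mathrm dm=u\dd\nu$. Since $\A_+u=Wu$,
\begin{equation}\label{test}
\int\A_-v\dd m=\int vW\dd m\qquad\text{for }v\in C_0^\infty(\R^N).
\end{equation}
Let $\zeta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\rho(t)=e^{t/4}\zeta(t)$, so that $\rho'\le\rho/4$. For $R\ge r_0$, take $v=\int_{r-R}^\infty\rho(t)\dd t$. Then $v$ and $\A_-v$ are bounded uniformly in $R$, and \eqref{drift} gives $\A_-v\ge\frac14\rho(r-R)$ for $r\ge r_0$. Thus \eqref{test} implies
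\begin{equation}\label{shell}
m(\{R\le r\le R+1\})\le C\qquad\text{for all }R.
\end{equation}
The coefficients are bounded, so the Harnack inequality holds uniformly on balls of a fixed radius. Therefore $u\le Ce^r$ in $\R^N$.

\medskip
\textbf{Step 3: a comparison principle.} \emph{Let $u\in\K$, and let $V>0$ be continuous with $\A_+V\le0$ outside $\Sigma$. If $u\le V$ on $\Sigma$, then $u\le V$ in $\R^N$.}

Put $\eta(\vt)=\frac{\ve^2}{17}e^{-4\vt/\ve}$ and $\vp_1=1+\eta$. Then
\[
Q[\vp_1]=-3\eta+(1+16\ve^{-2})\eta^2\le-2\eta,\qquad-\ve/2<\vp_1'=-4\eta/\ve<0.
\]
So the right-hand side of \eqref{Aexp} for $\vp_1$ is negative when $q\ge q_0$. When $z\le0$, we have $\chi\cos\vt=-\chi+O(r^{-1})$, and that right-hand side is at most
\[
-2\eta+4\eta q^{-2}-\tfrac\ve2q^{-3}+O(r^{-1})\le-\eta+O(r^{-1}).
\]
The last inequality is clear for $q\ge2$, and follows from $\eta\le\ve/16$ for $q\le2$. Hence $V_1=e^{r\vp_1(\vt)}$ satisfies $\A_+V_1\le0$ outside $\Sigma$. Since $\min\vp_1>1$, Step~2 gives $u=o(V_1)$. Apply the maximum principle to $u-V-\tau V_1$ outside $\Sigma$, and let $\tau\downarrow0$.

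\medskip
\textbf{Step 4: boundedness in a cone.} Let $\alpha=\arctan\ve$ and $\vt_0=\pi-2\alpha$. On $[0,\vt_0]$, define
\[
\vp_0=\frac{1+\cos\vt-\ve\sin\vt}2=\frac12+\frac{\cos(\vt+\alpha)}{2\cos\alpha}.
\]
There $\vp_0'\le-\ve/2$ and $Q[\vp_0]=\ve^2/4+\ve\vp_0'\le-\ve^2/4$. Also $\vp_0(\vt_0)=0$. Extend $\vp_0$ smoothly to $[0,\pi]$ so that it is negative on $(\vt_0,\pi]$. There are $\vt_1\in(\vt_0,\pi)$ and $\beta>0$ such that $Q[\vp_0]<0$ on $[0,\vt_1]$ and $\vp_0\le-\beta$ on $[\vt_1,\pi]$.

We may assume that $r_0\sin\vt_1\ge q_0$. Then $q\ge q_0$ at all points outside $\Sigma$ with $\vt\le\vt_1$. By \eqref{Aexp}, $\A_+e^{r\vp_0}\le Ce^{-\beta r}$ outside $\Sigma$. On the other hand, \eqref{drift} gives $\A_+e^{-\beta r}\ge\frac\beta2e^{-\beta r}$ there. So, for large $C_1$, the function
\[
V=e^{r\vp_0(\vt)}+C_1(1-e^{-\beta r})
\]
satisfies $\A_+V\le0$ outside $\Sigma$. On $\{z\ge0,\ q\le q_0\}$ we have $r\vp_0=(r+z-\ve q)/2\ge r-q_0$. Hence $u\le CV$ on $\Sigma$, by Step~2, and everywhere, by Step~3. In particular, $u$ is bounded on $\{\vt\ge\vt_0\}$. Since $\tan2\alpha\ge2\ve$, this set contains the cone $\{|x'|\le-\ve z\}$, apart from a bounded piece.

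\medskip
\textbf{Step 5: a lower bound on $\Sigma$.} Let $k=a^2/4$. For $R\ge\max(2/k,2r_0)$, put
\[
\psi=\frac{aR}4\Big(\vt-a\log\frac rR\Big),\qquad v=F(\psi),\qquad F(t)=\frac1{1+e^{-t}}.
\]
In this step the constants do not depend on $R$ unless indicated. By \eqref{Ar} and \eqref{drift},
\[
|\nabla\psi|^2\le\frac{kR^2}{r^2},\quad|\A_-\psi|\le\frac{CR}r\quad\text{in }\R^N,\qquad\A_-\psi\le-\frac{kR}r\quad\text{outside }\Sigma.
\]
We have $0<F'(t)\le e^{-|t|}$ and $|F''|\le F'$. Moreover, $F''(\psi)>0$ only where $\psi<0$, and there $r>R$. Therefore
\[
\A_-v\le F'(\psi)\Big(\A_-\psi+\frac{kR}r\Big)\le C\,\frac Rr\,e^{-|\psi|}\,\mathbf 1_\Sigma.
\]
If $r\le R$, then
\[
\frac Rre^{-|\psi|}\le(r/R)^{kR-1}\le e^{-k(R-r)/2}.
\]
At points of $\Sigma$ with $r\ge R$, we have $R\vt\le C$. So, by Bernoulli's inequality,
\[
\frac Rre^{-|\psi|}\le C(r/R)^{-kR}\le C\big(1+k(r-R)/2\big)^{-2}.
\]
Altogether, $\A_-v\le C(1+|r-R|)^{-2}\mathbf 1_\Sigma$.

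For fixed $R$, the functions $v$, $\nabla v$ and $\A_-v$ are $O(r^{-2})$. Multiplying $v$ by $\zeta(r-R')$, letting $R'\to\infty$ and using \eqref{shell}, we see that \eqref{test} holds for this $v$. Since $v\ge1/2$ on $S$, we obtain
\[
\frac12\le C\int_\Sigma(1+|r-R|)^{-2}\dd m.
\]
By \eqref{shell} again, there are $\ell,c_1>0$, independent of $R$, such that
\[
m(\Sigma\cap\{|r-R|\le\ell\})\ge c_1.
\]
For large $R$, this set lies in a ball of fixed radius. The Harnack inequality and Step~2 now give $u\asymp e^r$ on $\Sigma$.

\medskip
\textbf{Step 6: conclusion.} Let $u_0$ be an extreme point of the compact convex set $\K$, and let $u\in\K$. By Steps~5 and~3, $u\le Cu_0$ in $\R^N$ for some $C>1$. Then $u_0$ is a proper convex combination of $u$ and $(Cu_0-u)/(C-1)\in\K$, so $u=u_0$. Thus $\K$ is a singleton. The argument applies to every choice of $W$, so by reflection $\K^\star$ is a singleton too. The remaining assertions follow from Step~4, Corollary~\ref{coruniq}, the estimate \eqref{twosided} and Theorem~\ref{thmInf}(3). \qed

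\section{Examples and concluding remarks}\label{s7}

\begin{ex}\label{exHardy}
Let $P=-\Delta-\frac{(N-2)^2}{4|x|^2}$ on $\R^N\setminus\{0\}$, $N\ge3$, with $\Phi=|x|^{(2-N)/2}$. Put $s=\log|x|$ and $s'=\log|y|$. After division by $\Phi(x)\Phi(y)$, the Green functions of $P$ become those of the Laplacian on the cylinder $\R\times\mathbb S^{N-1}$. Use the exhaustion $\{-\alpha_j<s<\beta_j\}$ with $\alpha_j/(\alpha_j+\beta_j)\to\tau\in[0,1]$. The constant spherical mode of the Dirichlet Green function is
\[
\frac{(\alpha_j+\min(s,s'))(\beta_j-\max(s,s'))}{|\mathbb S^{N-1}|\,(\alpha_j+\beta_j)}.
\]
The other modes have a limit $R(x,y)$ that does not depend on $\tau$ and tends to $0$ as $|s-s'|\to\infty$. We obtain the Li--Tam Green functions
\[
\frac{G_\tau(x,y)}{\Phi(x)\Phi(y)}=\frac{(1-\tau)\min(s,s')-\tau\max(s,s')}{|\mathbb S^{N-1}|}+R(x,y).
\]
Two of these ratios differ by a nonzero multiple of $s+s'$, so uniqueness fails. Property \eqref{lim} holds exactly when $0<\tau<1$. This also settles the question raised in \cite[Example~6.4]{GP}: whether the limit is $-\infty$ at both ends depends on the exhaustion.
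\end{ex}

\begin{ex}\label{exends}
The answers to (I) and (II) are negative even for the Laplace--Beltrami operator of a complete manifold with one end. Let $M=\R^2\times\mathbb S^1$, and equip its end $[t_0,\infty)\times\mathbb S^1\times\mathbb S^1$ with the metric
\[
\mathrm dt^2+a(t)^{-1}\mathrm d\alpha^2+a(t)\,\mathrm d\beta^2,\qquad\text{so that}\quad\Delta=\partial_t^2+a\,\partial_\alpha^2+a^{-1}\partial_\beta^2.
\]
The operator $L=-\Delta$ is critical, because $t$ is harmonic and proper on the end. Suppose that $v$ is smooth on $M$, harmonic near infinity, bounded below and unbounded. By (L3), $v-g((L+W)v)$ is a positive multiple of an element of $\K$, and it differs from $v$ by a bounded function.

(a) Let $a=(1+t^2)^{-2}$. The function $v=t+\sqrt{1+t^2}\cos\alpha$ is harmonic on the end, bounded below and unbounded, and it is bounded on $\{\alpha=\pi\}$. By Theorem~\ref{thmLT} and Proposition~\ref{propneg}, some Li--Tam Green function violates \eqref{lim}, and violates \eqref{neg} whatever constant is subtracted.

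(b) Let $a=t^{-2}(\log t)^{-3/2}$. Since $\int^\infty ta\dd t<\infty$, the equation $\phi''=a\phi$ has a solution with $\phi/t\to1$. The functions $2t\pm\phi\cos\alpha$ show that $\K$ is not a singleton. For $u\in\K$, the average of $u$ over the torus $\{t=T\}$ is an affine function of $T$ for large $T$. Its slope is positive, since $\int\Delta u\dd\nu=1$. In the coordinates $(t,\alpha/\sqrt{a(T)},\beta\sqrt{a(T)})/T$, the operator $T^2\Delta$ is uniformly elliptic for $T/2<t<2T$, and the torus has diameter $O((\log T)^{3/4})$. A Harnack chain gives
\[
u\ge C^{-1}Te^{-C(\log T)^{3/4}}\qquad\text{on }\{t=T\}.
\]
So every Li--Tam Green function satisfies \eqref{lim}, although \cite[Theorem~5.2]{GP} does not apply.
\end{ex}

\begin{rem}
The domains of Lemma~\ref{lemholes} have holes, as the definition of an exhaustion permits. For symmetric operators with smooth data, holes can be avoided. By Theorem~\ref{thmInf}(4), some $h_0\in\Hh$ tends to infinity. Such elements are dense in $\Hh$, as one sees from $(1-\ve)h+\ve h_0$. If $h\in\Hh$ tends to infinity and $T$ is a large regular value of $h$, then $D=\{h<T\}$ satisfies $h_D=h$. By the maximum principle, $D$ is connected and $M\setminus D$ has no compact component.
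\end{rem}

\begin{rem}
Every subcritical operator can be written as $P+W$ with $P$ critical and $W$ as in Section~\ref{s2} (see \cite{Pi}), and then $g(\cdot,y)\asymp\Phi$ near $\binf$. So Theorem~\ref{thmInf}(3) also characterizes the subcritical operators for which the conclusion of Ancona's theorem \cite[Theorem~1]{An} holds, namely that $g(x,y)/u(x)\to0$ as $x\to\binf$ for some positive solution $u$.
\end{rem}

One point is not settled here. We have determined $\LT$ completely when $P$ is symmetric, and when one of the two Martin boundaries is a singleton. In the remaining case, we have shown that the set of Li--Tam profiles projects onto both $\K$ and $\K^\star$ and contains the pairs of Lemma~\ref{lemdiag}. This suffices for all the theorems above, but it does not identify the set.

\begin{prob}
Let $P$ be nonsymmetric, and suppose that neither Martin boundary is a singleton. Which pairs $(u,u^\star)$ are profiles of Li--Tam Green functions? Is this set always convex?
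\end{prob}

\end{document}
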